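# One-way quantum key distribution with decoy pulses of unknown intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decoy-pulse quantum key distribution has so far required the sender to know how much weaker her decoys are than her signals. We prove a composable finite key length for a one-way protocol in which the eavesdropper chooses every intensity in every round. The only restrictions on her choice are a brightness limit, and that decoys are no brighter than signals. The key rate is linear in the transmittance and, without noise, reaches 79% of the rate obtained with infinitely many calibrated decoys. If the unknown intensities are constant, two attenuators in series recover that rate in full asymptotically, also on noisy channels.

---

Quantum key distribution (QKD) lets two parties, Alice and Bob, agree on a key that is secret from an eavesdropper, Eve, with unlimited resources [1]. With attenuated lasers, the photon number splitting (PNS) attack limits the rate of the BB84 protocol to order $\eta^2$, where $\eta$ is the overall transmittance [2]. Decoy pulses restore a rate of order $\eta$ [3]. Yuan, Sharpe and Shields used them to obtain 5.51 kbps over 25.3 km of fibre in a one-way system, and warned that a miscalibrated ratio of decoy to signal intensity compromises security [4].

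Later work has greatly sharpened the statistical analysis [5], but has kept this requirement. Proofs that allow intensity errors, including the most recent [6,7], need known bounds that separate the decoy intensity from the signal intensity [8]. Schemes for untrusted lasers rely on an attenuator of known ratio [9]. Yet Eve can shift the transmission of a modulator by injecting light [10]. Some other protocols need only a brightness limit, but they use a bright reference pulse, an interferometer with many delays, or a middle station [11].

We show here that the decoy intensities need not be known at all. Alice attenuates only one of the two time bins of a pulse, and the other bin lets Bob's data certify the attenuation. Pulses with an empty bin, checked against interfering pulses, are familiar from the coherent one-way protocol [12]. Extra phase settings have also been proposed against the PNS attack [13]. To our knowledge, neither has been used to remove the calibration.

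The conventional method cannot work without calibration. Suppose that the decoys are whole pulses attenuated by unknown factors $r\le1$, and that only gains and error rates are used. Let the signal have mean photon number $\mu\le2$ and gain (detection probability) $Q$. If $Q\le\mu^2e^{-\mu}/2$, Eve can supply this gain from two-photon pulses alone, keeping one photon of each. The decoy gain is then $Qr^2e^{\mu(1-r)}$, which takes every value between 0 and $Q$ as $r$ varies. She can add errors and dark counts separately. A key therefore requires $\mu=O(\eta)$, and the rate is $O(\eta^2)$. The data of Ref. 4, taken at a nominal ratio of 0.48, are consistent with this attack if the true ratio is 0.64.

In our protocol Alice sends coherent pulses in an early and a late bin, with a uniformly random global phase. She adds to the late bin a phase $\varphi$ taken from $M$ equally spaced values, where $M$ is a multiple of 4. A signal pulse has mean photon numbers $(x,y)$ in the two bins. The two decoys, in which the late or the early bin is nominally blocked, have $(x',y')$ and $(x'',y'')$. About these six numbers we assume only that

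$$
x',x''\le x\le\lambda,\qquad y',y''\le y\le\lambda, \tag{1}
$$

for a known $\lambda\le1$. Thus the modulator transmits most when it is open. Some limit $\lambda$ is unavoidable, since Eve could otherwise tap a bright source and attenuate it.

Before each round, Eve may choose all six intensities using anything she has learned. She may also choose an extra relative phase for each of the three pulse types. Alice's settings reach Eve only through the two bins of that round, and the classical channel is authenticated.

Bob has two threshold detectors. He measures either the arrival time or one of the $M/2$ phase bases. Detector loss and dark counts are the same for both detectors and all bases, and are counted as part of the channel. In each of $N$ rounds Alice sends one of the following:

- with probability $p_K$, a key pulse, which is a signal with $\varphi\in\{0,\pi\}$ encoding a random bit;
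- with probability $p_C$, a check pulse, which is a signal with uniformly random $\varphi$;
- with probability $p_D$ each, one of the two decoys, with uniformly random $\varphi$;
- with probability $p_V$, vacuum, by not firing the laser.

Bob chooses the basis $\{0,\pi\}$ with probability $q_0$, the time basis with probability $q_T$, and each other basis with probability $q_1$. After the last round they announce everything except the bit values in key rounds. Key rounds in which Bob used $\{0,\pi\}$ and had a click form the sifted key, of length $m$.

Five probabilities enter the result. $Q$ is the gain of the check pulses, and $F$ is the probability that a check pulse fires the wrong detector in the matching basis. $G$ is the sum of the gains of the two decoys. $B$ is the sum of their probabilities of firing the detector of the blocked bin in the time basis. $Y_0$ is the vacuum gain. Double clicks count towards $F$ and $B$. Put $\omega=e^{-\lambda}$, fix constants $\gamma,\kappa>0$, and define

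$$
W=\omega G-(1+\kappa)\omega B-(1-\tau)Q-\gamma F+\zeta Y_0, \tag{2}
$$

$$
\tau=\frac12-\frac1{4\gamma}-\frac1{8\kappa},\qquad \zeta=\Big(1+\frac\gamma2\Big)\omega^2+\kappa\omega^3-\omega .
$$

We require $\tau>0$, and fix $\alpha>0$ and $\beta\ge1$ such that

$$
\alpha\le1-\log_2(1+2^{-\beta}),\qquad 2\beta\le\alpha\gamma/\tau . \tag{3}
$$

Write $p=p_Kq_0$, $c=p\alpha/\tau$ and $\delta=(2\lambda)^{M-1}/(M-1)!$. Round $i$ receives a score $s_i$, which is $c$ times the sum of the applicable entries below and is zero if none applies. Its mean is $cW$.

| Pulse | Event | Entry |
|---|---|---|
| check | click | $-(1-\tau)/p_C$ |
| check | wrong detector fires in the matching basis, which Bob chooses with probability $q$ | $-\gamma/(p_Cq)$ |
| decoy | click | $\omega/p_D$ |
| decoy | blocked bin fires in the time basis | $-(1+\kappa)\omega/(p_Dq_T)$ |
| vacuum | click | $\zeta/p_V$ |

Our main result is the following. Fix $\epsilon\in(0,1)$, and fix $t>0$ such that $t\beta$ and every possible $t|s_i|$ are at most $1/2$. Let

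$$
S=\sum_is_i-t\Big(\sum_is_i^2+\beta^2m\Big)-\Big(\frac1t+\frac c{p_D}\Big)\ln\frac1\epsilon-4cN\delta . \tag{4}
$$

Suppose that error correction and verification disclose $L$ bits, where $L$ is fixed by the announcements. This includes a verification hash of $\lceil\log_2(1/\epsilon)\rceil$ bits and the verdict. *Then two-universal hashing of Alice's sifted key to $\ell=\lfloor S-L-2\log_2(1/\epsilon)\rfloor$ bits gives a key that is $\epsilon$-correct and $(2\sqrt{2\epsilon}+\epsilon/2)$-secret against all attacks.* The protocol aborts if $\ell\le0$ or verification fails.

Taking $t\propto N^{-1/2}$ and then $p\to1$, as in efficient BB84 [14], gives the rate per pulse

$$
R=\frac\alpha\tau(W-4\delta)-fQH_2(E). \tag{5}
$$

Here the key pulses have gain $Q$ and error rate $E$, $f$ is the error correction inefficiency, and $H_2$ is the binary entropy.

The test works because blocking a bin suppresses multi-photon detections more than single-photon ones. Eve could compensate by favouring components with all photons in one bin, but this spoils the interference and raises $F$. She could leave the bin partly open, but this raises $B$.

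We first prove an inequality for one round. As in the universal squash model [15], we single out one of the photons reaching Bob as a reference qubit, with time basis $|\mathsf E\rangle,|\mathsf L\rangle$. Bob has a click exactly when this qubit is present, and the detector corresponding to its outcome always fires. Its error and blocked-bin probabilities are therefore at most $F$ and $B$.

Alice's pulses are mixtures over the total photon number $n$. For now we count only events with $n\le M-2$. Let $Q_n$ be the $n$-photon part of $Q$, and $F_n$ the $n$-photon error probability of the reference qubit for check pulses. We claim that any completely positive map from Alice to Bob, even one that increases the trace, satisfies

$$
W\le\tau(Q_0+Q_1)-\gamma F_1 . \tag{6}
$$

Let $K_\nu$ be Kraus operators from Alice's bins to the reference qubit, absorbing the extra phase of the signal. Let $\pi_{jk}=e^{-x-y}x^jy^k/(j!\,k!)$. For $j,k\ge-1$, define vectors indexed by $\nu$,

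$$
\mathbf a_{jk}=\sqrt{\pi_{j+1,k}}\,\langle\mathsf E|K_\nu|j+1,k\rangle,\qquad
\mathbf b_{jk}=\sqrt{\pi_{j,k+1}}\,\langle\mathsf L|K_\nu|j,k+1\rangle .
$$

A vector is zero if its ket contains a negative photon number. Call the norms $a_{jk}$ and $b_{jk}$. The pair $(j,k)$ belongs to photon number $n=j+k+1$.

The $n$-photon error amplitude at phase $\varphi$ is $2^{-1/2}\sum_{k=-1}^ne^{ik\varphi}(\mathbf a_{jk}-\mathbf b_{jk})$. Its $n+2$ frequencies are distinct modulo $M$. Averaging over $\varphi$ therefore removes all cross terms, both here and in the gain:

$$
Q_n=\sum(a_{jk}^2+b_{jk}^2),\qquad
F_n=\tfrac12\sum\|\mathbf a_{jk}-\mathbf b_{jk}\|^2\ge\tfrac12\sum(a_{jk}-b_{jk})^2 . \tag{7}
$$

The sums run over the pairs belonging to $n$.

The same average makes each decoy diagonal in $|j,k\rangle$, whatever its extra phase. Write the photon statistics of the first decoy as $\pi_{jk}w_{jk}/\omega$. Then

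$$
w_{jk}=\omega u_jv_k,\qquad u_j=e^{x-x'}(x'/x)^j,\qquad v_k=e^{y-y'}(y'/y)^k,
$$

with $0/0$ read as 1. Since $ze^{-z}$ increases on $[0,1]$, Eq. (1) shows that $u_j$ is non-increasing, with $u_0\le1/\omega$ and $u_1\le1$. The same holds for $v_k$. For $j\ge0$ and $k\ge1$ we also have $w_{j+1,k}\le y'/y$ and $w_{j,k+1}\ge(y'/y)\,w_{j+1,k}$. Hence

$$
w_{jk}\le1\ \ \text{for }(j,k)\ne(0,0),\qquad w_{j,k+1}\ge w_{j+1,k}^2\ \ \text{for }j\ge0,\ k\ge1. \tag{8}
$$

The weights $\tilde w_{jk}$ of the second decoy obey the same relations with the bins exchanged.

The first two terms of Eq. (2) are at most $\sum_nT_n$, where $T_n$ is the sum over the pairs belonging to $n$ of

$$
w_{j+1,k}\,a^2-\kappa w_{j,k+1}\,b^2+\tilde w_{j,k+1}\,b^2-\kappa\tilde w_{j+1,k}\,a^2 . \tag{9}
$$

Here $a=a_{jk}$ and $b=b_{jk}$. Suppose that $n\ge2$. If $j$ or $k$ equals $-1$, one of $a,b$ vanishes and (9) is at most $\max(a,b)^2$. Otherwise we may assume by symmetry that $k\ge1$. With $w=w_{j+1,k}$, Eq. (8) bounds (9) by

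$$
b^2+wa^2-\kappa w^2b^2\le\max(a,b)^2+wb\min(a,b)-\kappa w^2b^2\le\max(a,b)^2+\frac{\min(a,b)^2}{4\kappa}.
$$

The first step is immediate for $a\le b$, and follows from $(1-w)(a^2-b^2)\ge0$ for $a>b$. Now $\min(a,b)^2\le(a^2+b^2)/2$, and

$$
\max(a,b)^2=\frac{a^2+b^2}2+\frac{|a-b|(a+b)}2\le\Big(\frac12+\frac1{4\gamma}\Big)(a^2+b^2)+\frac\gamma2(a-b)^2 .
$$

Summing over pairs and using Eq. (7) gives $T_n\le(1-\tau)Q_n+\gamma F_n$. Thus no photon number $n\ge2$ contributes positively to $W$.

For $n=1$, Eq. (8) gives $T_1\le Q_1$, so the contribution to $W$ is at most $\tau Q_1-\gamma F_1$. For $n=0$, every non-vacuum setting emits no photon with a probability between $\omega^2$ and 1. Hence $T_0\le(\omega-\kappa\omega^3)Y_0$ and $Q_0\ge\omega^2Y_0$, while $F_0=Q_0/2$. By the definition of $\zeta$,

$$
T_0-(1-\tau)Q_0-\gamma F_0+\zeta Y_0\le\tau Q_0 .
$$

Adding the contributions proves Eq. (6).

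To treat general attacks we use photon number tagging [16] and a martingale argument [17]. Let Alice record $n$ and prepare each key pulse entangled with a qubit, as $(|0\rangle|\varphi=0\rangle+|1\rangle|\varphi=\pi\rangle)/\sqrt2$. In sifted rounds, let Bob establish only that there is a click and keep the light. Neither change alters the joint state of Alice's bits, the announcements and Eve.

Now consider a virtual experiment in which Alice measures each sifted qubit in a basis unbiased to the bit basis, and Bob predicts her result. For $n=0$ her qubit is in the state $|+\rangle$, so she uses $|\pm\rangle$ and he is always right. For $n\ge2$ she also uses $|\pm\rangle$, and he guesses. For $n=1$ she uses $(|0\rangle\pm i|1\rangle)/\sqrt2$. For any $x$ and $y$, this prepares the signals $\varphi=\pm\pi/2$ with equal probability, and Bob measures his reference qubit in that basis.

Call his single-photon error probability $F_1^\perp$. The single-photon error probability in the basis $\{\varphi,\varphi+\pi\}$ is a constant plus a sinusoid in $2\varphi$. Its average $F_1$ is therefore the mean of its values at $0$ and $\pi/2$, so $F_1^\perp\le2F_1$. The single-photon gain is $Q_1$ in every basis.

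Give a sifted round the value $V_i=1$ if $n=0$. If $n=1$, give it $\alpha$ for a correct prediction and $\alpha-\beta$ for a wrong one. All other rounds have $V_i=0$. Let $\tilde s_i$ equal $s_i$ if $n\le M-2$, and zero otherwise.

Condition on all settings, photon numbers and outcomes before round $i$, and on Eve's choices of intensity and phase up to round $i$. Alice's setting in round $i$ affects the rest of the experiment only through the light that she emits. The conditional probability of a setting and an outcome is therefore the prior probability of the setting times a value given by one completely positive map, common to all settings. Equations (3) and (6) then give, for the conditional means,

$$
\langle V_i\rangle=p(Q_0+\alpha Q_1-\beta F_1^\perp)\ge c\,[\tau(Q_0+Q_1)-\gamma F_1]\ge\langle\tilde s_i\rangle .
$$

Put $\xi_i=\tilde s_i-V_i$. Because $e^{z-z^2}\le1+z$ for $z\ge-1/2$, the products of the factors $\exp(t\xi_i-t^2\xi_i^2)$ form a supermartingale. By Markov's inequality, except with probability $\epsilon$,

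$$
\sum_i\xi_i\le t\sum_i\xi_i^2+\frac1t\ln\frac1\epsilon .
$$

Since $s_i$ and $V_i$ are never both nonzero, $\sum\xi_i^2\le\sum s_i^2+\beta^2m$.

A round with $n\ge M-1$ can have a positive score only if it is a decoy, and that score is at most $c/p_D$. Given the earlier emissions, Alice emits such a pulse with probability at most $2p_D\delta$. Their number $J$ thus obeys $\langle e^J\rangle\le e^{4p_DN\delta}$. Hence $J\le4p_DN\delta+\ln(1/\epsilon)$ except with probability $\epsilon$. Together these bounds give $\sum V_i\ge S$, except with probability $2\epsilon$.

Fix the announcements and the photon numbers. Sum $2^{\sum V_i}$ over all patterns of wrong predictions that have none at $n=0$. Each sifted position contributes a factor of at most 2, because $2^\alpha(1+2^{-\beta})\le2$. So at most $2^{m-S}$ patterns have $\sum V_i\ge S$.

Let $\epsilon'$ be the conditional probability that the pattern is not one of these. Then Alice's virtual string $X$ and Bob's prediction $X'$ satisfy $H_{\max}^{\sqrt{\epsilon'}}(X|X')\le m-S$. For Alice's actual string $Z$, the uncertainty relation [18] states that

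$$
H_{\min}^{\sqrt{\epsilon'}}(Z|\mathrm{Eve})+H_{\max}^{\sqrt{\epsilon'}}(X|X')\ge m .
$$

Her smooth min-entropy is thus at least $S$, and at least $S-L$ after error correction. By the leftover hash lemma [19], the key is within trace distance $2\sqrt{\epsilon'}+\frac12 2^{-(S-L-\ell)/2}$ of an ideal one. We average over the announcements and photon numbers, as in Ref. 20, using $\langle\epsilon'\rangle\le2\epsilon$ and the concavity of the square root. This gives the stated secrecy. Correctness follows from the verification hash, which completes the proof.

The term $\delta$ falls faster than exponentially with $M$. At fixed relative noise, $O(\log(1/\eta))$ phases therefore keep Eq. (5) proportional to $\eta$. Without noise and with perfect blocking, $F=B=Y_0=0$. Letting $M$ and then $\gamma$, $\kappa$ and $\beta$ grow gives

$$
R\to2e^{-\lambda}G-Q\simeq2\lambda(2e^{-\lambda}-1)\,\eta \tag{10}
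$$

for a source with $x=y=\lambda$ and small $\eta$. The maximum is $0.289\,\eta$, at $\lambda=0.315$. BB84 with infinitely many calibrated decoys gives $\eta/e=0.368\,\eta$.

No better bound follows from these five probabilities. Let Eve pass only one- and two-photon pulses, keeping one photon of the latter. Then $Q=Q_1+Q_2$ and $e^{-\lambda}G=Q_1+Q_2/2$. At small $\eta$ she can match both observed gains, leaving exactly $Q_1=2e^{-\lambda}G-Q$ unknown to her.

As an illustration, we evaluate the formulas for a model of the link in Ref. 4, with $\eta=0.0195$, $Y_0=9.4\times10^{-5}$, $f=1.1$ and a 7.143 MHz clock. We assume an optical error of 1.2%, which slightly exceeds that implied by the reported error rate. We also assume a time measurement of equal efficiency, and 30 dB extinction of the blocked bin. The extinction affects the rate but is not assumed in the proof. The model is

$$
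Q=1-(1-Y_0)e^{-2\lambda\eta},\qquad G=2\big[1-(1-Y_0)e^{-\lambda\eta}\big],
$$

$$
F=0.024\,\lambda\eta+Y_0/2,\qquad B=0.002\,\lambda\eta+Y_0,\qquad E=F/Q .
$$

Take $M=8$, $\lambda=0.15$, $\gamma=\kappa=4$, $\alpha=0.94$ and $\beta=4.6$. Then $Q=5.926\times10^{-3}$, $G=6.029\times10^{-3}$, $W=1.140\times10^{-3}$ and $\delta=4.3\times10^{-8}$. Equation (5) gives $1.72\times10^{-3}$ bits per pulse, or 12.3 kbps.

For a one-hour session, take $p_K=q_0=0.84$, $p_C=p_D=0.05$, $p_V=0.01$, $q_1=q_T=0.04$, $\epsilon=10^{-23}$ and $t=2\times10^{-5}$. The expected counts give $\sum s_i=4.78\times10^7$ and $\sum s_i^2+\beta^2m<1.35\times10^{11}$. Hence $S=4.25\times10^7$, while $L=1.66\times10^7$. The resulting rate is 7.2 kbps, with a secrecy parameter below $10^{-11}$.

The excess over 5.51 kbps comes from biased bases and the longer session. What is new is that the rate holds with Eve in control of the intensities. These settings would give no key in the 38.7 s sessions of Ref. 4.

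The remaining gap to calibrated decoys closes if the unknown quantities are constant. Suppose that $x$ and $y$ do not vary, and put $\mu=x+y\le2\lambda$. Alice adds two switchable attenuators in series, both open for all the pulses above. When closed, they multiply both bins by unknown constant factors $r_1,r_2\in(0,1]$.

In a small fraction of rounds she sends $\varphi=\pm\pi/2$ with overall factor $r\in\{1,r_1,r_2,r_1r_2\}$. Let $Q(r)$ be the gain and $F(r)$ the error probability in the matching basis, with double clicks now assigned at random. Bob uses this same measurement for his virtual prediction at $n=1$. From here on, all probabilities are conditional probabilities averaged over the rounds. By Azuma's inequality, the observed and virtual frequencies approach them as $N\to\infty$ under any attack. They have the form

$$
Q(r)=e^{-\mu r}\sum_ng_nr^n,\qquad F(r)=e^{-\mu r}\sum_nz_nr^n,
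$$

with $0\le z_n\le g_n$, $g_0=2z_0=Y_0$, $g_1=e^\mu Q_1$ and $z_1=e^\mu F_1^\perp$.

Define $D(r)=Q(r)-Y_0$ and $\tilde D(r)=F(r)-Y_0/2$. Their slopes at $r=0$ are $\sigma=g_1-\mu Y_0$ and $\tilde\sigma=z_1-\mu Y_0/2$. Expanding the exponential, with $\sum g_n=e^\mu Q(1)$ and $\mu\le2$, gives

$$
|D(r)-\sigma r|\le Cr^2,\qquad|\tilde D(r)-\tilde\sigma r|\le Cr^2,\qquad C=15\,Q(1).
$$

Equation (6), with the bound on $J$, now supplies what the conventional method lacks. It shows that $Q_1-2\lambda Y_0\ge d$, where

$$
d=(W-4\delta)/\tau-(1+2\lambda)Y_0
$$

is observed. Suppose that $d>0$. Then $\sigma\ge d$, and $D(r)\ge r(g_1e^{-\mu r}-\mu Y_0)\ge rd$. A small observed $D(r)$ therefore proves that $r$ is small.

Put $\rho=C\max[D(r_1),D(r_2)]/d^2$. For each of the three attenuated settings, $D(r)$ and $\tilde D(r)$ differ from $\sigma r$ and $\tilde\sigma r$ by at most $\rho\sigma r$. The unknown factors then cancel:

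$$
\frac{D(r_1)D(r_2)}{D(r_1r_2)}=\sigma\,[1+O(\rho)],\qquad
\frac{\tilde D(r_1)}{D(r_1)}=\frac{\tilde\sigma}\sigma\,[1+O(\rho)]+O(\rho). \tag{11}
$$

On the honest channel $\rho\to0$ as the attenuators are made stronger, so both slopes are certified to any accuracy.

The pattern count above needs only the first condition in Eq. (3). As $p\to1$, it gives an entropy per pulse of

$$
Q_0+\alpha Q_1-\beta F_1^\perp=e^{-\mu}\big[Y_0+\alpha\sigma-\beta\tilde\sigma-\mu Y_0(\beta/2-\alpha)\big].
$$

For $\beta\ge2$, this is smallest at $\mu=2\lambda$, provided that it is positive there. Let the honest source run at this limit, with single-photon error rate $e_1\le1/5$. Choose $2^{-\beta}=e_1/(1-e_1)$ and $\alpha=1+\log_2(1-e_1)$, so that $\alpha-\beta e_1=1-H_2(e_1)$. The rate then tends to

$$
R=Q_0+Q_1[1-H_2(e_1)]-fQH_2(E), \tag{12}
$$

evaluated on the honest channel. This is the rate with infinitely many perfectly calibrated decoys [3]. For the model link with $\lambda=0.375$, $M=8$ and $\gamma=\kappa=4$, we find $d=5.5\times10^{-4}>0$, and Eq. (12) gives 31 kbps. This second result is asymptotic only, and the estimate (11) would need very long runs.

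Both results rest on Eq. (1), exact phase settings, full phase randomization, the absence of side channels and matched memoryless detectors. References 6 and 7 treat several imperfections of these kinds that we do not. The protocol also needs more than four phases at high loss, separate modulation of the two bins and a time measurement. The rates quoted are evaluations of formulas, not measurements.

In summary, one-way decoy-pulse QKD can be unconditionally secure, with a rate linear in the transmittance, when the decoy intensities are unknown and even chosen by Eve. For constant intensities, the lack of calibration costs no key asymptotically whenever the test $d>0$ is passed.

---

[1] C. H. Bennett and G. Brassard, in Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing, Bangalore (1984), p. 175.

[2] G. Brassard, N. Lütkenhaus, T. Mor, and B. C. Sanders, Phys. Rev. Lett. **85**, 1330 (2000).

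[3] W.-Y. Hwang, Phys. Rev. Lett. **91**, 057901 (2003); X.-B. Wang, *ibid.* **94**, 230503 (2005); H.-K. Lo, X. Ma, and K. Chen, *ibid.* **94**, 230504 (2005).

[4] Z. L. Yuan, A. W. Sharpe, and A. J. Shields, quant-ph/0610015.

[5] C. C. W. Lim *et al.*, Phys. Rev. A **89**, 022307 (2014); D. Rusca *et al.*, Appl. Phys. Lett. **112**, 171104 (2018); V. Mannalath, V. Zapatero, X. Sixto, and M. Curty, arXiv:2612.24964.

[6] X. Sixto *et al.*, arXiv:2606.29943.

[7] J. Wiesemann, J. Burniston, D. Tupkary, and N. Lütkenhaus, arXiv:2609.15790.

[8] X.-B. Wang, quant-ph/0609081; X.-B. Wang, C.-Z. Peng, J. Zhang, and J.-W. Pan, quant-ph/0612121; M. Hayashi, arXiv:1311.3003.

[9] X.-B. Wang, C.-Z. Peng, and J.-W. Pan, quant-ph/0609137; Y. Zhao, B. Qi, and H.-K. Lo, arXiv:0802.2725.

[10] P. Ye *et al.*, arXiv:2303.10885; L. Han *et al.*, arXiv:2303.14683.

[11] M. Koashi, Phys. Rev. Lett. **93**, 120501 (2004); T. Sasaki, Y. Yamamoto, and M. Koashi, Nature **509**, 475 (2014); C. Jiang, X.-L. Hu, Z.-W. Yu, and X.-B. Wang, arXiv:2305.08148.

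[12] D. Stucki, N. Brunner, N. Gisin, V. Scarani, and H. Zbinden, quant-ph/0506097.

[13] A. Acín, N. Gisin, and V. Scarani, Phys. Rev. A **69**, 012309 (2004); F. Grosshans, arXiv:0907.2897.

[14] H.-K. Lo, H. F. Chau, and M. Ardehali, J. Cryptol. **18**, 133 (2005).

[15] C.-H. F. Fung, H. F. Chau, and H.-K. Lo, Phys. Rev. A **84**, 020303 (2011).

[16] D. Gottesman, H.-K. Lo, N. Lütkenhaus, and J. Preskill, Quantum Inf. Comput. **4**, 325 (2004).

[17] J.-C. Boileau, K. Tamaki, J. Batuwantudawe, R. Laflamme, and J. M. Renes, Phys. Rev. Lett. **94**, 040503 (2005).

[18] M. Tomamichel and R. Renner, Phys. Rev. Lett. **106**, 110506 (2011).

[19] M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory **57**, 5524 (2011).

[20] D. Tupkary, S. Nahar, P. Sinha, and N. Lütkenhaus, Quantum **9**, 1937 (2025).
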